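\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{example}[proposition]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tE}{\widetilde{\operatorname{E}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\law}{\mathcal{L}}

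\begin{document}

\title{Kesten's theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A time series of curves or fields can have heavy tails even if it is driven by light-tailed noise, provided the noise multiplies the state. In Euclidean space this is the content of Kesten's theorem on the recursion $X_t = A_t X_{t-1} + B_t$. The theorem is proved here in arbitrary separable Banach spaces. If the random linear operators $A_t$ are irreducible, non-arithmetic and quasi-compact in the mean, then every nondegenerate stationary solution is jointly regularly varying. Its tail is of exact Pareto type, the index is the zero of the moment Lyapunov function, and the forward spectral process is $A_t \cdots A_1 \Theta_0$. The operators need not be bounded pathwise, and $B_t$ may be replaced by a state-dependent term of sublinear growth. Without the compactness condition the conclusion fails. The point process of extremes and the extremal index are obtained as well. Applications are given to functional GARCH processes, the stochastic heat equation, a delay equation without a stochastic flow, and stochastic gradient descent in Hilbert space.
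\end{abstract}

\section{Introduction}
\label{S:intro}

Curves and fields that evolve over time are often modelled by recursions in which the noise multiplies the current state. Examples are intraday volatility curves in functional GARCH models \citep{HHR13, AHP17}, the solution of a heat equation with a random potential, and the iterates of stochastic gradient descent \citep{GSZ21, HM21}. Multiplicative noise can produce very large values even when it is Gaussian. One would like to know how frequent these values are, what the function looks like when it is large, and how long such an episode lasts.

\citet{MS10} showed that the index of regular variation and the spectral process are the objects that answer such questions, once the series is known to be jointly regularly varying in a Banach space. They verified this property for linear processes, which inherit their heavy tails from the innovations. In Euclidean space there is a second mechanism. \citet{K73} proved that the stationary solution of
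\begin{equation}
\label{E:affine}
  X_t = A_t X_{t-1} + B_t, \qquad t \in \ZZ,
\end{equation}
with random matrices $A_t$, has power tails that are generated by the products $A_t \cdots A_1$. This is the reason why GARCH processes are regularly varying \citep{BDM02}. The scalar case was revisited by \citet{G91}. Further classes of matrices were treated by \citet{BDGHU09} and \citet{AM12}, and \citet{GL16} covered invertible matrices that generate a strongly irreducible and proximal semigroup; see \citet{BDM16} for a survey. Asymptotically linear maps were studied by \citet{M11} and \citet{ABB23}.

All these results are finite-dimensional, and we are not aware of a counterpart for operators. For functional GARCH processes, for instance, the literature gives sufficient conditions for stationarity and for finite moments \citep{AHP17, CFHZ19}, but not the tail. Three things go wrong in infinite dimensions. The unit sphere is not compact, so that the direction of $A_t \cdots A_1 x$ may drift off to ever higher frequencies; see \citet{HR23} for the work needed to control this in stochastic partial differential equations. The positive eigenfunction on which the classical change of measure rests is in general not bounded away from zero on the sphere. Finally, the solution map of a linear stochastic equation need not be a bounded operator for fixed values of the noise \citep{M86}. In that case there is no operator norm and no adjoint, whereas Kesten's proof works with the transposed matrices.

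Our aim is to prove Kesten's theorem in an arbitrary separable Banach space. Let $\alpha > 0$ be the exponent at which the moments $\sup_{\norm{x} \le 1} \E \norm{A_n \cdots A_1 x}^\alpha$ neither grow nor decay exponentially. Besides the usual kind of irreducibility and non-arithmeticity, we need one condition that is void in finite dimensions: modulo a finite-dimensional subspace, some product $A_m \cdots A_1$ should be a contraction in $\alpha$-th mean. This holds for compact operators and for operators that are smoothing in the mean. We show that
\[
  u^\alpha \Pr( X_0 / u \in \,\cdot\, ) \to \mu \qquad (u \to \infty),
\]
and we determine exactly when $\mu$ is nonzero. In that case the series is jointly regularly varying with forward spectral process $\Theta_t = A_t \cdots A_1 \Theta_0$. The operators need not be invertible, proximal, or pathwise bounded, and the recursion only needs to be linear up to a term of sublinear growth.

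As a consequence, a functional GARCH$(1,1)$ process with Gaussian innovations and a positive ARCH kernel is regularly varying as soon as its top Lyapunov exponent is negative. The stochastic heat equation on the circle with a bounded source has Pareto tails, with index one when there is no damping. The delay equation $dU(t) = \{1 - aU(t)\} \, dt + \sigma U(t-1) \, dW(t)$ has Pareto tails too.

The proof uses several known ideas. The reduction of the tail to a renewal problem is the implicit renewal argument of \citet{G91}. The change of measure is due to \citet{K73}, and the passage from a Liouville theorem to a renewal theorem follows the pattern of \citet{K74} and \citet{GL16}. Equicontinuity as a substitute for a spectral gap appears in \citet{BQ14}. What has to be supplied is a replacement for the compactness of the sphere and for the lower bound on the eigenfunction. This is done by an inequality of Doeblin--Fortet type, \eqref{E:DF} below, and by the occupation bound \eqref{E:occupation} that it implies. Note that we assume a moment of some order $\beta > \alpha$, which is slightly more than Kesten's logarithmic moment. We do not treat reducible operators, for which logarithmic factors can appear already in dimension two \citep{DZ18}.

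The paper has two parts. In Sections~\ref{S:recursions}--\ref{S:tails}, the main theorem is stated and proved. In Sections~\ref{S:clusters} and~\ref{S:examples}, it is applied to clusters of extremes and to specific models, and the compactness condition is shown to be indispensable. Two auxiliary lemmas are proved in the Appendix.

\section{Stochastic recursions}
\label{S:recursions}

Let $\B$ be a real, separable Banach space. Let $M_0$ be the space of Borel measures on $\B \setminus \{0\}$ that are finite outside every neighbourhood of the origin. Convergence in $M_0$ is tested against bounded continuous functions that vanish near the origin \citep{HL06}. A random element $X$ is \emph{regularly varying with index $\alpha$} if $\Pr(X/u \in \,\cdot\,) / \Pr(\norm{X} > u)$ converges in $M_0$ to a measure that is homogeneous of degree $-\alpha$. A stationary series is \emph{jointly regularly varying} if all its finite stretches are regularly varying with the same index. By \citet[Theorems~3.1 and~4.1]{MS10}, this is equivalent to
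\begin{equation}
\label{E:forward}
  \law \bigl( (X_t/u)_{t \ge 0} \mid \norm{X_0} > u \bigr) \dto (Y \Theta_t)_{t \ge 0} \qquad (u \to \infty)
\end{equation}
in the product topology, where $\norm{\Theta_0} = 1$ and $Y$ is a Pareto$(\alpha)$ variable independent of the \emph{forward spectral process} $(\Theta_t)_{t \ge 0}$.

Let $(\zeta_t)_{t \in \ZZ}$ be independent and identically distributed in some measurable space. Let $A_t x$ and $\Psi_t(x)$ be given by two fixed, jointly measurable, $\B$-valued functions of $(\zeta_t, x)$. We drop the index $t$ for a generic copy. The map $A$ is assumed to be linear in the sense that
\[
  A(cx + y) = c \, Ax + Ay \quad \text{almost surely}, \qquad c \in \RR, \ x, y \in \B.
\]
The null set may depend on $c$, $x$ and $y$, as for the strong random operators of \citet{S84}. By Fubini's theorem, such identities remain true for random arguments that are independent of $A$. Put $\Pi_0 = \Id$, $\Pi_n = A_n \cdots A_1$, and
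\[
  b_n(r) = \sup_{\norm{x} \le 1} \E \norm{\Pi_n x}^r, \qquad \kappa(r) = \lim_{n \to \infty} b_n(r)^{1/n}.
\]
As long as $b_1(r)$ is finite, $b_n(r)$ is submultiplicative in $n$ and log-convex in $r$. A closed subspace $E$ is \emph{invariant} if $Ax \in E$ almost surely for every $x \in E$. Write $d(x, V)$ for the distance from $x$ to $V$. The conditions are the following.

\begin{itemize}
\item[(A1)] \emph{Criticality.} There exist $0 < r_0 < \alpha < \beta$ such that $b_1(\beta) < \infty$ and $\kappa(r_0) < 1 = \kappa(\alpha)$.
\item[(A2)] \emph{Quasi-compactness in the mean.} For some $m \ge 1$,
\[
  \chi_m := \inf_V \, \sup_{\norm{x} \le 1} \E [ d(\Pi_m x, V)^\alpha ] < 1,
\]
the infimum being over the finite-dimensional subspaces $V$ of $\B$.
\item[(A3)] \emph{Irreducibility.} One of the following holds.
\begin{itemize}
\item[(a)] The only invariant closed subspaces are $\{0\}$ and $\B$. We then put $\K = \B$.
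\item[(b)] The space $\B$ is a Banach lattice with positive cone $\K$, we have $Ax \in \K$ almost surely for every $x \in \K$, and the only invariant closed ideals are $\{0\}$ and $\B$.
\end{itemize}
\item[(A4)] \emph{Asymptotic linearity.} There exist $\delta \in [0, 1)$ and $C < \infty$ such that, for every $x \in \K$, we have $\Psi(x) \in \K$ almost surely and
\[
  \E \norm{\Psi(x) - Ax}^\alpha \le C (1 + \norm{x})^{\delta \alpha}.
\]
\end{itemize}

By Jensen's and H\"older's inequalities, (A1) implies $\kappa(r) < 1$ for all $0 < r < \alpha$. It also implies that $x \mapsto \Pi_n x$ is continuous in $L^\beta$. In (A2) we have $\chi_1 = 0$ if $A$ is almost surely a compact operator with $\E \norm{A}^\alpha < \infty$. The same is true if $\E \norm{Ax}_{\B'}^\alpha \le C \norm{x}^\alpha$ for a Banach space $\B'$ that is compactly embedded in $\B$.

For $x \in \K \setminus \{0\}$, let $\cS(x)$ be the union over $n \ge 0$ of the supports of the laws of $\Pi_n x$, with the origin removed. Call $\rho > 0$ a \emph{period} of $x$ if there exist $y_k, y_k' \in \cS(x)$ and a vector $y$ such that $y_k / \norm{y_k} \to y$ and $y_k' / \norm{y_k} \to \rho y$.

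\begin{itemize}
\item[(A5)] \emph{Non-arithmeticity.} For every $x \in \K \setminus \{0\}$, the periods of $x$ generate a dense subgroup of the multiplicative group $(0, \infty)$.
\end{itemize}

For $\B = \RR$ this is the usual condition on $\log |A|$. Lemma~\ref{L:periods} gives two criteria for (A5), one of which is Kesten's condition on dominant eigenvalues.

A \emph{stationary solution} is a stationary sequence $(X_t)_{t \in \ZZ}$ in $\K$ such that
\[
  X_t = \Psi_t(X_{t-1}), \qquad t \in \ZZ,
\]
and such that $(\zeta_j)_{j > t}$ is independent of $(X_j)_{j \le t}$ for every $t$. Let $\nu$ be the law of $X_0$; it is not assumed to be unique. In the affine case \eqref{E:affine}, condition (A4) means that $B \in \K$ and $\E \norm{B}^\alpha < \infty$. There is then a unique stationary solution, $X_t = \sum_{j \ge 0} A_t \cdots A_{t-j+1} B_{t-j}$, and it is ergodic. We call a stationary solution \emph{nondegenerate} if at least one of the following holds.

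\begin{itemize}
\item[(N1)] The support of $\nu$ contains a sequence $x_k$ such that $\norm{x_k} \to \infty$ and $x_k / \norm{x_k}$ converges.
\item[(N2)] We are in case (a), the recursion is affine, and $X_0$ is not almost surely constant.
\item[(N3)] We are in case (b), $\Psi(x) \ge Ax$ almost surely for every $x \in \K$, and $X_0$ is not almost surely zero.
\end{itemize}

\begin{theorem}[Kesten's theorem in Banach spaces]
\label{T:main}
Assume (A1)--(A4) and let $(X_t)_{t \in \ZZ}$ be a stationary solution.
\begin{itemize}
\item[(i)] We have $\sup_{u > 0} u^\alpha \Pr(\norm{X_0} > u) < \infty$. If the solution is nondegenerate, then $\liminf_{u \to \infty} u^\alpha \Pr(\norm{X_0} > u) > 0$.
\item[(ii)] If (A5) holds, then there exists $\mu \in M_0$ such that
\[
  u^\alpha \Pr( X_0 / u \in \,\cdot\, ) \to \mu \qquad (u \to \infty) \quad \text{in $M_0$}.
\]
The measure $\mu$ is nonzero if and only if the solution is nondegenerate.
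\item[(iii)] If (A5) holds and the solution is nondegenerate, then $(X_t)_{t \in \ZZ}$ is jointly regularly varying with index $\alpha$. Its forward spectral process is
\[
  \Theta_t = A_t \cdots A_1 \Theta_0, \qquad t \ge 0,
\]
where $\Theta_0$ is independent of $(A_t)_{t \ge 1}$ and is distributed according to the spectral measure of $X_0$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{S:tails}, where $\mu$ is also identified; see \eqref{E:mu}. Example~\ref{ex:shift} shows that the strict inequality in (A2) cannot be replaced by $\chi_m \le 1$.

\section{The harmonic function}
\label{S:harmonic}

From now until the end of Section~\ref{S:tails}, conditions (A1)--(A4) are in force. The letter $C$ denotes a finite constant that may change from line to line. Put
\[
  Lf(x) = \E f(Ax), \qquad Tf(x) = \E f(\Psi(x)), \qquad N_r(x) = \norm{x}^r,
\]
and fix the exponents
\[
  \eta = \min(1, \alpha/2), \qquad \gamma = \eta/2, \qquad s = \alpha - (1 - \delta) \gamma,
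\]
so that $\gamma < \eta < s < \alpha$. For $r \in \{s, \alpha\}$, let $\cH_r$ be the set of functions $w$ such that $w(0) = 0$ and
\begin{equation}
\label{E:Holder}
  |w(x) - w(y)| \le C \, \norm{x - y}^\gamma \, (\norm{x} + \norm{y})^{r - \gamma}.
\end{equation}
A family in $\cH_r$ is \emph{bounded} if one constant serves for all its members. By the Arzel\`a--Ascoli theorem, a bounded sequence has a subsequence that converges uniformly on compact sets to a member of $\cH_r$. We have $N_r \in \cH_r$. By H\"older's inequality, $L^n$ multiplies the constant in \eqref{E:Holder} by at most $C b_n(r)$. For $r = \alpha$, the constant is unchanged by the scaling $w \mapsto u^\alpha w(\,\cdot\,/u)$.

By Lemma~\ref{L:chi}, there exist $q_0 \in (0, 1)$ and finite-dimensional subspaces $V_j$ such that
\begin{equation}
\label{E:Vj}
  \E [ d(\Pi_j x, V_j)^\alpha ] \le C q_0^j \norm{x}^\alpha, \qquad x \in \B, \ j \ge 1.
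\end{equation}

\begin{proposition}[Harmonic function]
\label{P:h}
There exists $h \in \cH_\alpha$ such that $Lh = h$, $0 \le h \le N_\alpha$, and
\[
  h(cx) = |c|^\alpha h(x), \qquad h(x + y) \le 2^\alpha \{ h(x) + h(y) \}
\]
for $c \in \RR$ and $x, y \in \B$. In case (b), $|x| \le y$ implies $h(x) \le h(y)$. The function $h$ is strictly positive on $\K \setminus \{0\}$, and there exists $q < 1$ such that
\begin{equation}
\label{E:DF}
  \E \norm{\Pi_n x}^\alpha \le C \{ h(x) + q^n \norm{x}^\alpha \}, \qquad x \in \K, \ n \ge 0.
\end{equation}
\end{proposition}

In case (b) we have $\norm{\Pi_n x} \le \norm{\Pi_n |x|}$ almost surely. Hence \eqref{E:DF} implies $\sup_n b_n(\alpha) < \infty$ in both cases. Note that $h$ need not be bounded away from zero on the unit sphere. Inequality \eqref{E:DF} says that directions in which $h$ is small are contracted.

\begin{proof}[Proof of Proposition~\ref{P:h}]
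For $0 < \rho < 1$, put
\[
  M(\rho) = \sup_{\norm{x} \le 1} \sum_{n \ge 0} \rho^n L^n N_\alpha(x) < \infty, \qquad
  h_\rho = \frac{1}{M(\rho)} \sum_{n \ge 0} \rho^n L^n N_\alpha.
\]
We have $M(\rho) \to \infty$ as $\rho \uparrow 1$. Otherwise, $w = \sum_n L^n N_\alpha$ would satisfy $N_\alpha \le w \le C N_\alpha$ and $Lw = w - N_\alpha \le (1 - 1/C) w$, and this would give $\kappa(\alpha) < 1$.

Each $h_\rho$ is bounded by $N_\alpha$ and has the homogeneity, subadditivity and monotonicity properties in the statement. By H\"older's inequality,
\[
  |h_\rho(x) - h_\rho(y)| \le C \, h_\rho(x - y)^{\gamma/\alpha} \{ h_\rho(x) + h_\rho(y) \}^{1 - \gamma/\alpha},
\]
so the family $(h_\rho)$ is bounded in $\cH_\alpha$. Let $h$ be its limit along some sequence $\rho \uparrow 1$. The identity
\begin{equation}
\label{E:resolvent}
  h_\rho = N_\alpha / M(\rho) + \rho \, L h_\rho
\end{equation}
and dominated convergence give $Lh = h$.

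\begin{claim}
\label{CL:positive}
The function $h$ is strictly positive on $\K \setminus \{0\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CL:positive}]
Suppose first that $h$ vanishes identically. Fix $j$. The supremum $\eps_\rho$ of $h_\rho$ over the unit ball of $V_j$ then tends to zero along our sequence. Every $y \in \B$ has a nearest point in $V_j$, of norm at most $2 \norm{y}$. Hence
\[
  h_\rho(y) \le 4^\alpha \eps_\rho \norm{y}^\alpha + 2^\alpha d(y, V_j)^\alpha.
\]
Iterating \eqref{E:resolvent} $j$ times and using \eqref{E:Vj}, we find
\[
  1 = \sup_{\norm{x} \le 1} h_\rho(x) \le o(1) + \sup_{\norm{x} \le 1} \E h_\rho(\Pi_j x) \le o(1) + C q_0^j,
\]
with $C$ independent of $j$. This is false for large $j$, so $h$ is not identically zero.

In case (a), the set $\{ h = 0 \}$ is a proper closed subspace, and it is invariant because $Lh = h$. In case (b), the set $\{ x : h(|x|) = 0 \}$ is a proper closed ideal, and it is invariant because $|Ax| \le A|x|$ almost surely. By (A3), the set in question is $\{0\}$.
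\end{proof}

Fix $q \in (q_0, 1)$ and write $m_n(x) = \E \norm{\Pi_n x}^\alpha$. For $x \in \K \setminus \{0\}$, call $(x, n)$ a \emph{record} if $m_{n-j}(x) \le q^{-j} m_n(x)$ for all $0 \le j \le n$.

\begin{claim}
\label{CL:record}
There exist $n_0$ and $c > 0$ such that $h(x) \ge c \, m_n(x)$ for every record $(x, n)$ with $n \ge n_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CL:record}]
If not, there are records $(x_k, n_k)$ such that $n_k \to \infty$ and $h(x_k) / m_{n_k}(x_k) \to 0$. Put $Z_k = \Pi_{n_k} x_k$ and define probability measures $\sigma_k$ on the unit sphere of $\K$ by
\[
  \int f \, d\sigma_k = \frac{\E [ \norm{Z_k}^\alpha f(Z_k / \norm{Z_k}) ]}{m_{n_k}(x_k)}.
\]
Apply \eqref{E:Vj} to the last $j$ factors of $\Pi_{n_k}$ to see that, for $j \le n_k$,
\[
  \int d(\,\cdot\,, V_j)^\alpha \, d\sigma_k \le C q_0^j \, \frac{m_{n_k - j}(x_k)}{m_{n_k}(x_k)} \le C (q_0/q)^j.
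\]
By the criterion recalled in Appendix~\ref{A:compact}, the sequence $\sigma_k$ is tight. Since $\int h \, d\sigma_k = h(x_k) / m_{n_k}(x_k) \to 0$, any limit point is a probability measure on the unit sphere of $\K$ under which $h$ has integral zero. This contradicts Claim~\ref{CL:positive}.
\end{proof}

Given $x \in \K \setminus \{0\}$ and $n$, choose $i \in \{0, \ldots, n\}$ that maximizes $q^{-i} m_i(x)$. Then $(x, i)$ is a record and $m_n(x) \le q^{n-i} m_i(x)$. The right-hand side is at most $h(x)/c$ if $i \ge n_0$ and at most $C q^n \norm{x}^\alpha$ if $i < n_0$. This proves \eqref{E:DF}.
\end{proof}

\section{The renewal theorem}
\label{S:renewal}

From now on, functions are restricted to $\K$. Let $\cT$ be the class of nonnegative, bounded functions that are H\"older continuous with exponent $\eta$ and vanish near the origin. Put
\[
  Gf = \sum_{n \ge 0} L^n f, \qquad G_u f(x) = u^\alpha \, Gf(x/u), \quad u > 0.
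\]
The goal of this section is the convergence of $G_u f$ as $u \to \infty$. We begin with a bound.

\begin{lemma}[Occupation bound]
\label{L:occupation}
There exists $p \in (\alpha, \beta)$ such that the function $F = \min(N_s, N_p)$ satisfies
\begin{equation}
\label{E:occupation}
  GF \le C (h + F) \qquad \text{on $\K$}.
\end{equation}
For $f \in \cT$, the family $(G_u f)_{u > 0}$ is bounded in $\cH_\alpha$. The bound depends on $f$ only through its supremum, its H\"older constant, and the radius of a ball on which it vanishes.
\end{lemma}

\begin{proof}
By \eqref{E:DF}, we can fix $m$ and $c > 0$ such that $b_m(s) \le 1/2$ and such that $L^m N_\alpha \le N_\alpha / 4$ outside the cone
\[
  D = \{ x \in \K : h(x) > c \norm{x}^\alpha \}.
\]
Interpolating between the exponents $\alpha$ and $\beta$ by H\"older's inequality, we find $p \in (\alpha, \beta)$ such that $L^m N_p \le N_p / 2$ outside $D$. Since $L^n F \le \max\{ b_n(s), b_n(p) \} F$ everywhere, it follows that
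\begin{equation}
\label{E:LmF}
  L^m F \le F/2 + C F \1_D.
\end{equation}

For $\ell > 0$, put $D_\ell = \{ x \in D : \ell/2 < h(x) \le \ell \}$. By Jensen's inequality, $L(h \wedge \ell) \le h \wedge \ell$. Further, $h \wedge \ell \le \ell^{1 - s/\alpha} N_s$, and $N_\alpha \le \ell / c$ on $D_\ell$. Hence, for an integer $k$ that does not depend on $\ell$,
\[
  L^k (h \wedge \ell) \le b_k(s) \, c^{-s/\alpha} \, \ell \le \ell / 4 \qquad \text{on $D_\ell$}.
\]
We obtain $h \wedge \ell - L^k (h \wedge \ell) \ge (\ell/4) \1_{D_\ell}$ on $\K$. Applying $L^n$ and summing over $n$ gives $G \1_{D_\ell} \le 4 k h / \ell$. Summing over $\ell = 2^j$ gives
\[
  G(F \1_D) \le C h \sum_{j \in \ZZ} 2^{-j} \min( 2^{js/\alpha}, 2^{jp/\alpha} ) \le C h.
\]
By \eqref{E:LmF}, $GF \le \sum_{n < m} L^n F + GF/2 + Ch$. As $GF \le G N_s < \infty$, inequality \eqref{E:occupation} follows.

Since $F \le N_\alpha$, we deduce that
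\begin{equation}
\label{E:visits}
  \sum_{n \ge 0} \Pr( \norm{\Pi_n x} > t ) \le C \norm{x}^\alpha t^{-\alpha}, \qquad x \in \B, \ t > 0;
\end{equation}
in case (b), compare $x$ with $|x|$. If $f \in \cT$ vanishes on the ball of radius $r$, then
\[
  |f(x) - f(y)| \le C \int_0^1 \1( \norm{x - y} > t, \ \norm{x} \vee \norm{y} \ge r ) \, t^{\eta - 1} \, dt.
\]
Using \eqref{E:visits} for $x - y$ on the one hand and for $x$ and $y$ on the other, we get
\begin{align*}
  |Gf(x) - Gf(y)|
  &\le C \int_0^1 \min \{ t^{-\alpha} \norm{x - y}^\alpha, \, (\norm{x} + \norm{y})^\alpha \} \, t^{\eta - 1} \, dt \\
  &\le C \norm{x - y}^\gamma (\norm{x} + \norm{y})^{\alpha - \gamma} \int_0^1 t^{\eta - \gamma - 1} \, dt.
\end{align*}
The last integral is finite, and scaling does not affect the constant.
\end{proof}

For $x \in \K \setminus \{0\}$, define a Markov chain $(Z_n)_{n \ge 0}$ on $\K \setminus \{0\}$ by
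\[
  \tE_x [ f(Z_0, \ldots, Z_n) ] = \frac{1}{h(x)} \E [ h(\Pi_n x) \, f(x, \Pi_1 x, \ldots, \Pi_n x) ].
\]
Write $Z_n = e^{S_n} \theta_n$ with $\theta_n$ in the closed set $\Sigma = \{ \theta \in \K : h(\theta) = 1 \}$. This set may be unbounded, and $\norm{\theta} \ge 1$ on it. By homogeneity, $(\theta_n)$ is a Markov chain on $\Sigma$; let $Q$ be its transition operator. Let $\cI$ be the set of finite $Q$-invariant measures $\pi$ on $\Sigma$ such that $\int N_\alpha \, d\pi < \infty$, and put $\tE_\pi = \int \tE_\theta \, \pi(d\theta)$.

\begin{lemma}
\label{L:tilted}
\begin{itemize}
\item[(i)] For every starting point $\theta \in \Sigma$, the sequence $(\theta_n)$ is tight, and every limit point of the Ces\`aro averages of its laws belongs to $\cI$.
\item[(ii)] For nonzero $\pi \in \cI$, we have $\tE_\pi |S_1| < \infty$ and $\tE_\pi S_1 > 0$.
\item[(iii)] Let $w$ be bounded and continuous on $\Sigma$ with $Qw = w$. If $\tE_\pi [ S_1 w(\theta_1) ] = 0$ for all $\pi \in \cI$, then $w = 0$.
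\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{E:DF} and \eqref{E:Vj}, we have, for $n \ge j$,
\begin{align*}
  \tE_\theta \norm{\theta_n}^\alpha &= \E \norm{\Pi_n \theta}^\alpha \le C \norm{\theta}^\alpha, \\
  \tE_\theta [ d(\theta_n, V_j)^\alpha ] &= \E [ d(\Pi_n \theta, V_j)^\alpha ] \le C q_0^j \norm{\theta}^\alpha.
\end{align*}
This gives tightness and shows that $N_\alpha$ is integrable under every limit point. If $f$ is bounded and continuous on $\Sigma$, then its homogeneous extension of degree $\alpha$ to $\K$ is continuous and bounded by $C N_\alpha$, and $Qf$ is the image of this extension under $L$. Since $\theta \mapsto A\theta$ is continuous in $L^\beta$, the function $Qf$ is continuous. The limit points of the Ces\`aro averages are therefore invariant.

(ii) We have $\tE_\theta e^{-\alpha S_1} \le 1$ and $\tE_\theta e^{(\beta - \alpha) S_1} \le b_1(\beta) \norm{\theta}^\beta$. By Jensen's inequality, $\tE_\theta |S_1| \le C (1 + \log \norm{\theta})$, which is $\pi$-integrable. Normalize $\pi$ to be a probability measure. By stationarity and Jensen's inequality,
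\[
  \exp \{ -(\alpha - s) \, n \, \tE_\pi S_1 \} \le \tE_\pi e^{-(\alpha - s) S_n} \le b_n(s) \int N_s \, d\pi.
\]
The right-hand side tends to zero, so $\tE_\pi S_1 > 0$.

(iii) Let $\pi \in \cI$. The martingale $w(\theta_n)$ is bounded and stationary under $\pi$, so $w(\theta_1) = w(\theta_0)$ almost surely. Hence the measures $\1_{\{w > 0\}} \pi$ and $w_+ \pi$ belong to $\cI$. The assumption applied to the first of them says that $\tE_{w_+ \pi} S_1 = 0$, so that $w_+ \pi = 0$ by (ii). The same holds for $w_-$, and thus $\int |w| \, d\pi = 0$. Finally, $|w(\theta)| \le n^{-1} \sum_{k < n} Q^k |w|(\theta)$, and by (i) the right-hand side tends to zero.
\end{proof}

\begin{proposition}[Liouville property]
\label{P:Liouville}
Assume (A5). If $w \in \cH_\alpha$ and $Lw = w$, then $|w| \le Ch$ and $w(rx) = r^\alpha w(x)$ for all $r > 0$ and $x \in \K$.
\end{proposition}

\begin{proof}
We have $|w| = |L^n w| \le C L^n N_\alpha$ for every $n$, so $|w| \le Ch$ by \eqref{E:DF}. Put $\phi = w/h$ on $\K \setminus \{0\}$ and start the chain $(Z_n)$ at $x \in \Sigma$. For every $r > 0$, the sequence $\phi(r Z_n)$ is a bounded martingale; let $M(r)$ be its limit. Put $\Delta_k(y) = \tE_y [ \{ \phi(Z_k) - \phi(y) \}^2 ]$. By orthogonality of martingale increments,
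\[
  \sum_{n \ge 0} \tE_x \Delta_k(r Z_n) \le k \sup \phi^2 < \infty.
\]
Almost surely, therefore, $\phi(r Z_n) \to M(r)$ and $\Delta_k(r Z_n) \to 0$ for all $k$ and all rational $r > 0$. By tightness, $(\theta_n)$ almost surely visits some compact set infinitely often. Fix a trajectory with these properties and a subsequence $n_j$ along which $\theta_{n_j} \to \theta \in \Sigma$.

The functions $w_j(y) = e^{-\alpha S_{n_j}} w(e^{S_{n_j}} y)$ form a bounded family in $\cH_\alpha$. Passing to a further subsequence, we may assume that they converge uniformly on compact sets to some $\bar{w} \in \cH_\alpha$. Put $\phi_j = w_j / h$ and $\bar{\phi} = \bar{w} / h$. For rational $r$, we have $\bar{\phi}(r\theta) = \lim_j \phi_j(r \theta_{n_j}) = M(r)$ and
\[
  \E \bigl[ h(\Pi_k \theta_{n_j}) \, \{ \phi_j(r \Pi_k \theta_{n_j}) - \phi_j(r \theta_{n_j}) \}^2 \bigr] = \Delta_k(r Z_{n_j}) \to 0,
\]
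where the expectation is over $\Pi_k$ only. Since $\Pi_k \theta_{n_j} \to \Pi_k \theta$ in probability, Fatou's lemma shows that $\bar{\phi}(r \Pi_k \theta) = \bar{\phi}(r\theta)$ almost surely on $\{ \Pi_k \theta \ne 0 \}$. By continuity,
\[
  \bar{\phi}(ry) = \bar{\phi}(r\theta), \qquad y \in \cS(\theta), \ r > 0.
\]

Let $\rho$ be a period of $\theta$, with $y_k$, $y_k'$ and $y$ as in the definition. Then
\[
  \bar{\phi}(r \rho \theta) - \bar{\phi}(r\theta) = \bar{\phi}(r \rho y_k) - \bar{\phi}(r y_k').
\]
After division by $\norm{y_k}$, both arguments on the right converge to $r \rho y$. The functions $z \mapsto \bar{\phi}(\norm{y_k} z)$ are equicontinuous at this point, by scale invariance of \eqref{E:Holder} and because $h(y) > 0$. Hence the right-hand side tends to zero. By (A5), the continuous function $r \mapsto \bar{\phi}(r\theta)$ is constant.

We have shown that $M(r) = M(1)$ almost surely for rational $r$. Taking expectations gives $\phi(rx) = \phi(x)$, first for rational $r$ and then for all $r > 0$.
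\end{proof}

\begin{theorem}[Renewal theorem]
\label{T:renewal}
Assume (A5). For every $f \in \cT$, the limit $w_f = \lim_{u \to \infty} G_u f$ exists pointwise on $\K$. It is the unique $w \in \cH_\alpha$ such that $Lw = w$ and
\begin{equation}
\label{E:flux}
  \tE_\pi [ S_1 w(\theta_1) ] = \int_\Sigma \int_0^\infty f(r\theta) \, r^{-\alpha - 1} \, dr \, \pi(d\theta), \qquad \pi \in \cI.
\end{equation}
If $f_k \in \cT$ have a common H\"older constant and $f_k \downarrow 0$, then $w_{f_k} \downarrow 0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:Liouville}, a solution $w \in \cH_\alpha$ of $Lw = w$ is homogeneous, and its restriction to $\Sigma$ is bounded and satisfies $Qw = w$. Uniqueness thus follows from Lemma~\ref{L:tilted}(iii).

By Lemma~\ref{L:occupation}, it remains to consider the limit $w \in \cH_\alpha$ of $G_{u_j} f$ along a sequence $u_j \to \infty$ and to verify the two properties. The difference $G_u f - L G_u f = u^\alpha f(\,\cdot\,/u)$ tends to zero pointwise, so $Lw = w$. In particular, $w$ is homogeneous.

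Put $v(\theta, a) = e^{-\alpha a} \, Gf(e^a \theta)$ for $\theta \in \Sigma$ and $a \in \RR$. The identity $Gf = f + LGf$ becomes
\[
  v(\theta, a) = e^{-\alpha a} f(e^a \theta) + \tE_\theta [ v(\theta_1, a + S_1) ].
\]
Let $\pi \in \cI$ and $\tau = -\log u$. Integrate over $\pi(d\theta)$ and over $a > \tau$. All terms are nonnegative, and they are integrable because $v(\theta, a) \le C e^{-(\alpha - s) a} \norm{\theta}^s$. Since $\theta_1$ has law $\pi$ as well, we find
\begin{equation}
\label{E:flux:u}
  \int_\Sigma \int_{1/u}^\infty f(r\theta) \, r^{-\alpha - 1} \, dr \, \pi(d\theta) = \tE_\pi \biggl[ \int_0^{S_1} v(\theta_1, \tau + a) \, da \biggr].
\end{equation}
Along $u = u_j$,
\[
  v(\theta, \tau + a) = e^{-\alpha a} \, G_u f(e^a \theta) \to e^{-\alpha a} \, w(e^a \theta) = w(\theta),
\]
and the convergence is bounded for fixed $\theta$. As $f \le CF$, inequality \eqref{E:occupation} yields $v(\theta, a) \le C \{ 1 + e^{-\alpha a} F(e^a \theta) \}$. Moreover, $\int_\RR e^{-\alpha a} F(e^a \theta) \, da = C \norm{\theta}^\alpha$. The inner integral on the right of \eqref{E:flux:u} is therefore bounded in absolute value by $C ( |S_1| + \norm{\theta_1}^\alpha )$, which is integrable. Dominated convergence gives \eqref{E:flux}.

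Finally, the functions $w_{f_k}$ decrease and are bounded in $\cH_\alpha$. By dominated convergence, their limit satisfies $Lw = w$ and \eqref{E:flux} with $f = 0$. By uniqueness, it is zero.
\end{proof}

\section{Tails of the stationary solution}
\label{S:tails}

Let $r \in \{s, \alpha\}$ and $w \in \cH_r$. By (A4) and H\"older's inequality,
\begin{align}
\label{E:error}
  \E | w(\Psi(x)) - w(Ax) |
  &\le C \E \bigl[ \norm{\Psi(x) - Ax}^\gamma \, (\norm{\Psi(x)} + \norm{Ax})^{r - \gamma} \bigr] \\
  &\le C (1 + \norm{x})^{r - (1 - \delta) \gamma}. \nonumber
\end{align}
The function $W = G N_s$ belongs to $\cH_s$ and satisfies $LW = W - N_s$. Hence there exists a constant $C_0$ such that
\begin{equation}
\label{E:drift}
  TW \le W - N_s / 2 + C_0.
\end{equation}
It follows that every $T$-invariant probability measure $\nu'$ on $\K$ satisfies
\begin{equation}
\label{E:moment}
  \int N_s \, d\nu' \le 2 C_0.
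\end{equation}
Indeed, $(TW) \wedge k - W \wedge k$ has a nonnegative integral by Jensen's inequality, is bounded above by $C_0$, and tends to $TW - W$ as $k \to \infty$, so that Fatou's lemma applies.

For $r = \alpha$, the exponent at the end of \eqref{E:error} is $s$. We can therefore define
\[
  J(w) = \int (Tw - Lw) \, d\nu = \E [ w(X_1) - w(A_1 X_0) ], \qquad w \in \cH_\alpha.
\]
The functional $J$ is bounded on bounded families. If $w_k \to w$ pointwise within a bounded family, then by dominated convergence $(T - L) w_k \to (T - L) w$ in $L^1(\nu)$, and so $J(w_k) \to J(w)$. If $w$ is $\nu$-integrable, then $J(w) = \int (w - Lw) \, d\nu$ by stationarity. For $f \in \cT$, this applies to $G_u f$, which is bounded by a multiple of $N_s$. We obtain
\begin{equation}
\label{E:Goldie}
  u^\alpha \E f(X_0 / u) = J(G_u f), \qquad u > 0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
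\textit{Part (i).} The upper bound follows from \eqref{E:Goldie} and Lemma~\ref{L:occupation}. The lower bound is a consequence of the following three claims.

\begin{claim}
\label{CL:lower}
If $J(h) > 0$, then $\liminf_{u \to \infty} u^\alpha \Pr(\norm{X_0} > u) > 0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CL:lower}]
The functions $h \wedge u^\alpha$ are bounded in $\cH_\alpha$ and converge to $h$ as $u \to \infty$. The difference $h \wedge u^\alpha - L(h \wedge u^\alpha)$ is at most $u^\alpha$, and it is also at most
\[
  h - L(h \wedge u^\alpha) = L (h - u^\alpha)_+ \le u^{\alpha - \beta} \, b_1(\beta) \, N_\beta.
\]
Together with the upper bound, this yields, for $0 < \eps < 1$,
\begin{align*}
  J(h) &\le C \liminf_{u \to \infty} u^\alpha \E [ \min(1, \norm{X_0 / u}^\beta) ] \\
  &\le C \eps^{\beta - \alpha} + C \liminf_{u \to \infty} u^\alpha \Pr( \norm{X_0} > \eps u ).
\end{align*}
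Now choose $\eps$ small.
\end{proof}

\begin{claim}
\label{CL:small}
If $J(h) \le 0$, then $h \le C (1 + N_s)$ on the support of $\nu$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CL:small}]
By \eqref{E:error}, $Th - h \ge -C (1 + N_s)$. In view of \eqref{E:drift}, if $c$ and then $R$ are large enough, the function $\Phi = h - cW$ satisfies $T\Phi \ge \Phi$ on $\{ \norm{x} > R \}$. We may assume that $R^s > 2 C_0$. For $k \ge R^\alpha$, the function $\Phi_k = (\Phi - k)_+$ vanishes on $\{ \norm{x} \le R \}$. By Jensen's inequality, $T \Phi_k \ge \Phi_k$ on all of $\K$. Since $|\Phi_k - h| \le cW + k$ is $\nu$-integrable,
\[
  \int (T \Phi_k - \Phi_k) \, d\nu = \int (Th - h) \, d\nu = J(h) \le 0.
\]
Hence $T \Phi_k = \Phi_k$ almost everywhere. The bounded function $g = \Phi_k - \Phi_{k+1}$ then satisfies $Tg = g$ almost everywhere, so that $g(X_1) = g(X_0)$ almost surely. If $\nu(g > 0)$ were positive, then $\nu$ conditioned on $\{ g > 0 \}$ would be an invariant probability measure concentrated on $\{ \norm{x} > R \}$, contrary to \eqref{E:moment}. Thus $h \le cW + k$ almost everywhere, and by continuity on the support of $\nu$.
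\end{proof}

\begin{claim}
\label{CL:nondeg}
If the solution is nondegenerate, then $J(h) > 0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CL:nondeg}]
Suppose that $J(h) \le 0$, so that Claim~\ref{CL:small} applies. Under (N1), the ratio $h(x_k) / \norm{x_k}^\alpha$ would tend to zero, whereas it tends to the value of $h$ at a unit vector of $\K$. This is a contradiction.

For the other two cases, note that $\E h(X_0) < \infty$ by \eqref{E:moment}. Under (N2), let $(X_n')_{n \ge 0}$ follow the same recursion from an independent copy $X_0'$ of $X_0$, and put $D = X_0 - X_0'$. Then $\Pi_n D = X_n - X_n'$, whence $h(\Pi_n D) \le 2^\alpha \{ h(X_n) + h(X_n') \}$. Under (N3), put $D = X_0$. By induction, $0 \le \Pi_n D \le X_n$, whence $h(\Pi_n D) \le h(X_n)$.

In both cases the sequence $h(\Pi_n D)$ is uniformly integrable, by stationarity. It tends to zero in probability because $b_n(s) \to 0$. Its expectation, however, is equal to $\E h(D)$ for every $n$. Hence $D = 0$ almost surely, contrary to (N2) or (N3).
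\end{proof}

\textit{Part (ii).} Put $\mu_u = u^\alpha \Pr(X_0 / u \in \,\cdot\,)$. By \eqref{E:Goldie} and Theorem~\ref{T:renewal}, $\int f \, d\mu_u \to J(w_f)$ for every $f \in \cT$. For $r > 0$, put $\varphi_r(x) = \min \{ 1, (\norm{x}/r - 1)_+ \}$. Let $V_k'$ be increasing finite-dimensional subspaces with dense union. The functions $f_k = \varphi_r \min \{ 1, d(\,\cdot\,, V_k') \}$ have a common H\"older constant and decrease to zero. By Theorem~\ref{T:renewal},
\[
  \lim_{k \to \infty} \lim_{u \to \infty} \int f_k \, d\mu_u = \lim_{k \to \infty} J(w_{f_k}) = 0.
\]
Moreover, $\mu_u(\norm{x} > R) \le C R^{-\alpha}$ by part (i). Hence the finite measures $\varphi_r \mu_u$ are tight along every sequence $u \to \infty$. Their integrals of bounded Lipschitz functions converge, so they converge weakly. As $r > 0$ is arbitrary, $\mu_u$ converges in $M_0$ to a measure $\mu$, which is given by
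\begin{equation}
\label{E:mu}
  \int f \, d\mu = \E [ w_f(X_1) - w_f(A_1 X_0) ], \qquad f \in \cT.
\end{equation}
The limit is necessarily homogeneous of degree $-\alpha$.

If the solution is nondegenerate, then $\mu \ne 0$ by part (i). Conversely, let $y \ne 0$ be a point in the support of $\mu$. Then there exist $u_k \to \infty$ and points $x_k$ in the support of $\nu$ such that $x_k / u_k \to y$. This is (N1).

\textit{Part (iii).} By part (ii), $\law(X_0 / u \mid \norm{X_0} > u) \dto Y \Theta_0$. The differences $D_t = (X_t - \Pi_t X_0) / u$ satisfy $D_0 = 0$ and
\[
  D_t = A_t D_{t-1} + \{ \Psi_t(X_{t-1}) - A_t X_{t-1} \} / u.
\]
By induction on $t$, using (A1), (A4) and Markov's inequality, $X_t / u$ is bounded and $D_t$ tends to zero in probability, conditionally on $\norm{X_0} > u$. The law of $(x, \Pi_1 x, \ldots, \Pi_t x)$ depends continuously on $x$, and $(\zeta_j)_{j \ge 1}$ is independent of $X_0$. We obtain \eqref{E:forward} with $\Theta_t = \Pi_t \Theta_0$.
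\end{proof}

\section{Clusters of extremes}
\label{S:clusters}

Limit theorems for the extremes of a regularly varying series usually require mixing and anticlustering conditions \citep{BS09}. In the present setting, ergodicity is enough. Put $a_n = n^{1/\alpha}$ and $c = \mu(\norm{x} > 1)$.

\begin{theorem}[Point processes and extremal index]
\label{T:clusters}
Assume (A1)--(A5) and let $(X_t)_{t \in \ZZ}$ be an ergodic, nondegenerate stationary solution. The point processes $\cN_n = \sum_{t=1}^n \delta_{X_t / a_n}$ converge in distribution in $M_0$ to a point process $\cN$ such that
\[
  \E e^{-\int f \, d\cN} = \exp \biggl\{ - \int (1 - e^{-f(x)}) \, \E \bigl[ e^{-\sum_{j \ge 1} f(\Pi_j x)} \bigr] \, \mu(dx) \biggr\}
\]
for all Lipschitz functions $f \in \cT$. Moreover,
\[
  \Pr \Bigl( \max_{1 \le t \le n} \norm{X_t} \le a_n y \Bigr) \to \exp( -\vartheta c \, y^{-\alpha} ), \qquad y > 0,
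\]
with extremal index $\vartheta = \Pr( Y \sup_{j \ge 1} \norm{\Theta_j} \le 1 ) > 0$.
\end{theorem}

The Laplace functional is that of a Poisson cluster process, and has the form found by \citet{BS09} in Euclidean space.

\begin{proof}[Proof of Theorem~\ref{T:clusters}]
Let $\varphi : \B \to [0, 1]$ be Lipschitz and equal to $1$ near the origin. Put
\[
  \psi(x) = \E \prod_{j \ge 0} \varphi(\Pi_j x), \qquad g = (1 - \varphi) L\psi.
\]
Then $\psi = \varphi \, L\psi$. Since $\sum_j b_j(\eta) < \infty$, the functions $\psi$ and $L\psi$ are H\"older continuous with exponent $\eta$, and so $g \in \cT$. Almost surely only finitely many factors of the product differ from $1$. Telescoping gives $1 - \psi = Gg$, that is, $n \{ 1 - \psi(\,\cdot\,/a_n) \} = G_{a_n} g$.

Put $U_t = \prod_{i=1}^t \varphi(X_i / a_n)$ and $M_t = U_{t-1} \psi(X_t / a_n) = U_t \, (L\psi)(X_t / a_n)$. By the Markov property,
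\[
  \E [ M_{t+1} - M_t ] = -n^{-1} \E [ U_t \, d_n(X_t) ], \qquad d_n = (T - L) G_{a_n} g.
\]
By Theorem~\ref{T:renewal}, $d_n$ converges in $L^1(\nu)$ to $d_\infty = (T - L) w_g$. By \eqref{E:mu}, the mean of $d_\infty$ is $\lambda = \int g \, d\mu$. The sequence $U_t$ is nonincreasing with values in $[0, 1]$, so summation by parts yields
\[
  \max_{k \le n} \frac{1}{n} \biggl| \sum_{t=1}^k U_t \{ d_\infty(X_t) - \lambda \} \biggr|
  \le \max_{k \le n} \frac{1}{n} \biggl| \sum_{t=1}^k \{ d_\infty(X_t) - \lambda \} \biggr|.
\]
By the ergodic theorem and uniform integrability, the right-hand side tends to zero in $L^1$. Furthermore, $| \E M_{k+1} - \E U_k | \le \E [ 1 - \psi(X_0 / a_n) ] \to 0$. Altogether,
\[
  \E U_k = 1 - \frac{\lambda}{n} \sum_{t=1}^k \E U_t + o(1)
\]
uniformly in $k \le n$. Gronwall's lemma gives
\begin{equation}
\label{E:product}
  \E \prod_{t=1}^n \varphi(X_t / a_n) \to \exp \biggl\{ - \int (1 - \varphi) \, L\psi \, d\mu \biggr\}.
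\end{equation}

The mean measures of $\cN_n$ converge in $M_0$, so the sequence $\cN_n$ is tight \citep[Chapter~4]{Ka17}. Taking $\varphi = e^{-f}$ in \eqref{E:product} identifies the limit. For the maximum, approximate the indicator of the ball of radius $y$ from above and from below by functions $\varphi$. The two limits agree, because by homogeneity $\Pr( \norm{\Pi_j x} = y ) = 0$ for $\mu$-almost every $x$ and all $j \ge 0$.

It remains to show that $\vartheta > 0$. Since $\Theta_j \to 0$ almost surely, there exists $m$ such that $\Pr( Y \sup_{j > m} \norm{\Theta_j} \le 1 ) \ge 1/2$. Considering the last exceedance in $\{0, \ldots, m\}$ and using stationarity, we have
\[
  \Pr \Bigl( \norm{X_0} > u, \max_{m < j \le m + k} \norm{X_j} \le u \Bigr)
  \le (m + 1) \Pr \Bigl( \norm{X_0} > u, \max_{1 \le j \le k} \norm{X_j} \le u \Bigr).
\]
Divide by $\Pr(\norm{X_0} > u)$ and let $u \to \infty$ and then $k \to \infty$ to find $(m + 1) \vartheta \ge 1/2$.
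\end{proof}

\begin{example}[Sample covariance operators]
Let $\B$ be a Hilbert space and let $\alpha < 2$. By Theorem~\ref{T:main}(i), the terms with $\norm{X_t} \le \eps a_n$ contribute at most $C \eps^{2 - \alpha}$ to the expected trace of $a_n^{-2} \sum_{t \le n} X_t \otimes X_t$. Theorem~\ref{T:clusters} and the continuous mapping theorem therefore give
\[
  n^{-2/\alpha} \sum_{t=1}^n X_t \otimes X_t \dto \int x \otimes x \, \cN(dx)
\]
in the space of trace-class operators. The sum of $k$ independent copies of $\cN$ has the law of $\cN$ dilated by $k^{1/\alpha}$, so the limit is a stable random operator of index $\alpha/2$.
\end{example}

\section{Examples of recursions}
\label{S:examples}

In all examples, $b_1(r)$ is finite for every $r$. By log-convexity, (A1) then holds for a unique $\alpha$ as soon as $\kappa(r) < 1$ for some $r$ and $\kappa(r) \to \infty$ as $r \to \infty$. We write $\xi$ for a standard normal variable.

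\begin{example}[Functional GARCH]
\label{ex:GARCH}
The model of \citet{AHP17}, which contains the one of \citet{HHR13}, is
\[
  y_t = \sigma_t \eps_t, \qquad \sigma_{t+1}^2 = \omega + I_a(y_t^2) + I_b(\sigma_t^2).
\]
Here $\omega \in L^2[0, 1]$ is nonnegative and nonzero, and $I_a$ and $I_b$ are integral operators with square-integrable kernels $a$ and $b$. Assume that $a > 0$ and $b \ge 0$ almost everywhere, and that the $\eps_t$ are independent copies of a continuous, centred Gaussian process $\eps$ with unit variance. Then $X_t = \sigma_{t+1}^2$ satisfies \eqref{E:affine} in $\B = L^2[0, 1]$, with
\[
  A_t x = I_a(\eps_t^2 x) + I_b x, \qquad B_t = \omega.
\]
Assume that the top Lyapunov exponent $\lim_n n^{-1} \E \log \norm{\Pi_n}$ is negative. Then the stationary volatility process is jointly regularly varying in $L^2[0, 1]$, and $\Pr( \norm{\sigma_t^2} > u ) \sim c \, u^{-\alpha}$ with $c > 0$.

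To verify the conditions we use Jentzsch's theorem \citep[Theorem~V.6.6]{Sch74}: a compact integral operator on $L^2$ whose kernel is positive almost everywhere has a positive spectral radius, which is a simple eigenvalue and the only one of maximal modulus.

For some $n$ we have $\E \log \norm{\Pi_n} < 0$, so $\kappa(r) < 1$ for small $r$. Put $e_0(v) = \E [ \eps(0) \eps(v) ]$. Then $\E [ \eps^2 \mid \eps(0) ] \ge \eps(0)^2 e_0^2$. The operator $x \mapsto I_a(e_0^2 x)$ has a positive spectral radius $\rho_0$, as is seen by compressing it to $\{ e_0 \ne 0 \}$. Conditioning on the variables $\eps_t(0)$ gives $\kappa(r) \ge \rho_0^r \E |\xi|^{2r}$ for $r \ge 1$, and (A1) follows. Condition (A2) holds because $A$ is compact. An invariant closed ideal that contains $x \ne 0$ also contains $\E [ A|x| ] = (I_a + I_b)|x|$, which is positive almost everywhere. This gives case (b) of (A3), and (N3) is clear.

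The support of $\eps$ is a linear space and contains a function $e$ that is nonzero almost everywhere. For $z > 0$, the operator $x \mapsto z^2 I_a(e^2 x) + I_b x$ is accessible in the sense of Appendix~\ref{A:periods}, and Jentzsch's theorem applies to it. Its spectral radius is continuous and unbounded in $z$. Lemma~\ref{L:periods}(ii) gives (A5).

The returns $(y_t)$ are jointly regularly varying in $L^2[0, 1]$ with index $2\alpha$. Indeed, given $\eps_1, \ldots, \eps_k$, the vector $(y_1, \ldots, y_k)$ is a continuous function of $(\sigma_1^2, \omega)$ that is homogeneous of degree $1/2$. Its norm is at most $Z ( \norm{\sigma_1^2} + \norm{\omega} )^{1/2}$, where $Z$ depends only on $\eps_1, \ldots, \eps_k$ and has finite moments of all orders. The continuous mapping theorem applies conditionally, and Theorem~\ref{T:main}(i) provides the domination needed to integrate. The limit measure is nonzero because $\eps_1 \ne 0$ almost everywhere.
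\end{example}

\begin{example}[Stochastic heat equation]
\label{ex:SHE}
On the circle $\RR / \ZZ$, consider
\[
  \partial_t U = \tfrac12 \partial_v^2 U - \lambda U + f(U) + U \dot{W},
\]
where $\dot{W}$ is space-time white noise, $\lambda \ge 0$, and $f$ is nonnegative, bounded and Lipschitz with $f(0) > 0$. Let $\B = C(\RR / \ZZ)$. Let $\Psi(x)$ be the solution at time $1$ started from $x$, and let $Ax$ be the solution with the same noise and with $f = 0$. We use the following standard facts, in which $\norm{\,\cdot\,}_{1/4}$ is the H\"older norm of order $1/4$ and $r > 0$ is arbitrary:
\begin{gather*}
  \E \norm{Ax}_{1/4}^r \le C \norm{x}^r, \qquad \E \norm{\Psi(x) - Ax}_{1/4}^r \le C, \qquad \E \norm{Ax} \le C \textstyle\int |x|, \\
  0 \le Ax \le \Psi(x) \quad \text{almost surely if $x \ge 0$}.
\end{gather*}
See \citet{W86} for the first two, \citet{GK21} for the bounds on the Green's function behind the third, and \citet{DP93} and \citet{Sh94} for the comparison principle. Conditions (A2) and (A4) follow at once. If $x \ge 0$ is nonzero, then $\E [ Ax ]$ is strictly positive, which gives case (b) of (A3).

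The spatial mean of the noise is the derivative of a standard Brownian motion and is independent of the remaining part. By It\^o's product rule, $A = e^{-\lambda + \xi - 1/2} A'$, where $A'$ is independent of $\xi$. Thus (A5) holds by Lemma~\ref{L:periods}(i), and
\[
  \kappa(r) = e^{-\lambda r + r(r-1)/2} \, \kappa'(r),
\]
with $\kappa'$ the function associated to $A'$. Since $\E \int \Pi_n x = e^{-\lambda n} \int x$, the third bound above shows that $\kappa(1) = e^{-\lambda}$, that is, $\kappa'(1) = 1$. By Jensen's inequality, $\kappa'(r) \le 1$ for $r \le 1$ and $\kappa'(r) \ge 1$ for $r \ge 1$. Hence (A1) holds, with
\[
  1 \le \alpha \le 1 + 2\lambda.
\]
Nonnegative stationary solutions exist by the Krylov--Bogoliubov argument, in view of \eqref{E:drift} and the H\"older bounds. Each of them satisfies (N3), because $f(0) > 0$. Hence $(U(t, \,\cdot\,))_{t \in \ZZ}$ is jointly regularly varying in $C(\RR / \ZZ)$ with index $\alpha$. In particular, if $\lambda = 0$, then $\Pr( \max_v U(t, v) > u ) \sim c / u$ with $c > 0$.
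\end{example}

\begin{example}[A delay equation without a flow]
\label{ex:delay}
Let $W$ be a Brownian motion and consider
\[
  dU(t) = \{ 1 - aU(t) \} \, dt + \sigma U(t-1) \, dW(t), \qquad \sigma > 0, \quad \sigma^2 < 2a.
\]
The segments $X_t = (U(t - 1 + v))_{0 \le v \le 1}$ satisfy \eqref{E:affine} in $\B = C[0, 1]$, with $B(v) = (1 - e^{-av}) / a$ and
\[
  (Ax)(v) = e^{-av} x(1) + \sigma \int_0^v e^{-a(v - z)} x(z) \, dW(z).
\]
Maps of this type have no version with values in the bounded operators \citep{M86}, and $A$ is not positive. Still, $\E \norm{Ax}_{1/4}^r \le C \norm{x}^r$ by Kolmogorov's criterion, so (A2) holds.

Let $U_0$ solve the equation without the constant term. Its second moment satisfies $m'(t) = -2a \, m(t) + \sigma^2 m(t-1)$ and hence decays exponentially. With Doob's inequality this gives $\kappa(2) < 1$. Put $I_n = \int_{n-1}^n U_0^2$. Given the past at time $n$, the variable $U_0(n+1)$ is Gaussian with variance at least $\sigma^2 e^{-2a} I_n$. Given the past at time $n-1$, the mean of $I_n$ is at least $e^{-2a} U_0(n-1)^2$. For $r \ge 2$, it follows that
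\[
  \E |U_0(n+1)|^r \ge (\sigma e^{-2a})^r \, \E |\xi|^r \, \E |U_0(n-1)|^r.
\]
Hence $\kappa(r) \to \infty$, and (A1) holds with $\alpha > 2$.

If $x \ne 0$, then $(A_1 x)(1) \ne 0$ almost surely, and so $\Pi_2 x$ is almost surely nonzero almost everywhere. If $y$ is nonzero almost everywhere, then the Gaussian element $Ay$ has support $\{ z : z(0) = y(1) \}$. This set contains functions that are nonzero almost everywhere and take any prescribed value at $1$. By \eqref{E:transitive}, $\cS(x) = \B \setminus \{0\}$ for every $x \ne 0$. This gives case (a) of (A3) as well as (A5). No $x$ satisfies $Ax + B = x$ almost surely, so (N2) holds. The stationary segment process is therefore jointly regularly varying in $C[0, 1]$ with index $\alpha$.
\end{example}

\begin{example}[Stochastic gradient descent]
\label{ex:SGD}
Let $\B$ be a Hilbert space of dimension at least two. Let $(Z_t, R_t)$ be independent copies of a pair $(Z, R)$, where $Z$ is centred Gaussian in $\B$ with injective covariance operator and $R$ is a real variable, not almost surely zero, with finite moments of all orders. Gradient descent for ridge regression with penalty $\lambda > 0$ and step size $0 < \tau < 1/\lambda$ is the recursion \eqref{E:affine} with
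\[
  A = \varrho \Id - \tau Z \otimes Z, \qquad B = \tau R Z, \qquad \varrho = 1 - \tau \lambda.
\]
In finite dimensions, its tails were studied by \citet{GSZ21}, \citet{HM21} and \citet{DM24}.

Assume $\varrho^2 + \tau^2 \E \norm{Z}^4 < 1$, which holds for small $\tau$ and implies $\kappa(2) < 1$. If $e$ is a unit eigenvector of the covariance operator, then conditioning on the variables $\langle Z_t, e \rangle$ gives $\kappa(r) \ge \E | \varrho - \tau \langle Z, e \rangle^2 |^r$ for $r \ge 1$. Thus (A1) holds. In infinite dimensions $A$ is not compact, but $\chi_1 \le \varrho^\alpha < 1$. An invariant closed subspace that contains $x \ne 0$ contains $\langle Z, x \rangle Z$ almost surely, and is therefore equal to $\B$. Lemma~\ref{L:periods}(ii) applies to $(\varrho \Id - \tau z \otimes z)^2$ for every $z$ of large norm, with dominant eigenvalue $(\tau \norm{z}^2 - \varrho)^2$. A fixed point $x$ would satisfy $\lambda x = (R - \langle Z, x \rangle) Z$ almost surely, which forces $x = 0$ and $R = 0$. Hence the stationary iterates are jointly regularly varying in $\B$.
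\end{example}

\begin{example}[Failure without compactness]
\label{ex:shift}
Let $\B = \ell^1(\ZZ)$, let $S$ be the shift, and let $B = e_0$ be a unit coordinate vector. Put $A = e^{\xi - \alpha/2} S^{\pm 1}$, with a fair random sign that is independent of $\xi$. Then $\kappa(r) = e^{r(r - \alpha)/2}$ and $\chi_m \le b_m(\alpha) = 1$. Conditions (A1), (A3)(b), (A4), (A5) and (N3) all hold. The norms satisfy $\norm{X_t} = e^{\xi_t - \alpha/2} \norm{X_{t-1}} + 1$, so $\Pr( \norm{X_0} > u ) \sim c \, u^{-\alpha}$ with $c > 0$ by the scalar theorem.

Suppose that $X_0$ were regularly varying, with spectral vector $\Theta_0$, and put $m(k) = \E \Theta_0(k)$. Conditioning on $A_1$ in $X_1 = A_1 X_0 + e_0$ and using dominated convergence, we would find
\[
  m(k) = \{ m(k-1) + m(k+1) \} / 2, \qquad k \in \ZZ.
\]
But $m$ is nonnegative with sum one, which is impossible. In this example the norm has a Pareto tail, whereas the direction of the large values escapes from every compact set.
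\end{example}

\appendix

\section{Compactness}
\label{A:compact}

We have used the following form of the flat concentration criterion \citep[Section~2.1]{LT91}. Let $\sigma_k$ be finite measures on $\B$ with bounded total masses. The sequence is tight if $\lim_{R \to \infty} \limsup_k \sigma_k( \norm{x} > R ) = 0$ and if for every $\eps > 0$ there exists a finite-dimensional subspace $V$ such that $\limsup_k \sigma_k( d(x, V) > \eps ) \le \eps$.

\begin{lemma}
\label{L:chi}
Under (A1), we have $\chi_{n+m} \le \chi_n \chi_m$. If (A2) holds too, then so does \eqref{E:Vj}.
\end{lemma}

\begin{proof}
Let $\eps, \eps' > 0$. Choose finite-dimensional subspaces $V$ and $V'$ that attain the infima defining $\chi_n$ and $\chi_m$ up to $\eps$. As $V$ has finite dimension and $\B$ is separable, we can enlarge $V'$ in such a way that $\E [ d(\Pi_m v, V')^\alpha ] \le \eps \norm{v}^\alpha$ for all $v \in V$. Write a given $y \in \B$ as $v + z$ with $v \in V$, $\norm{z} = d(y, V)$ and $\norm{v} \le 2 \norm{y}$. From $(a + b)^\alpha \le (1 + \eps') a^\alpha + C_{\eps'} b^\alpha$ we get
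\[
  \E [ d(\Pi_m y, V')^\alpha ] \le (1 + \eps') (\chi_m + \eps) \, d(y, V)^\alpha + 2^\alpha C_{\eps'} \, \eps \, \norm{y}^\alpha.
\]
Integrating over the law of $y = \Pi_n x$ yields
\[
  \chi_{n+m} \le (1 + \eps') (\chi_m + \eps) (\chi_n + \eps) + 2^\alpha C_{\eps'} \, \eps \, b_n(\alpha).
\]
Let $\eps \downarrow 0$ and then $\eps' \downarrow 0$. Under (A2), submultiplicativity gives $\chi_j < C q_0^j$ for some $q_0 \in (0, 1)$, and \eqref{E:Vj} follows.
\end{proof}

\section{Periods}
\label{A:periods}

If $\Pr( \Pi_k y \in O ) > 0$ for an open set $O$, then by continuity in probability the same is true for all points near $y$. By the Markov property,
\begin{equation}
\label{E:transitive}
  y \in \cS(x) \quad \Longrightarrow \quad \cS(y) \subset \cS(x).
\end{equation}
Call a bounded operator $g$ \emph{accessible} if there exists $k \ge 1$ such that $gx$ lies in the support of the law of $\Pi_k x$ for every $x \in \B$. If $A$ is a random bounded operator, then products of operators in the support of its law are accessible.

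\begin{lemma}
\label{L:periods}
Under (A1) and (A3), each of the following implies (A5).
\begin{itemize}
\item[(i)] We have $A = Z A'$, where $Z$ is a positive random variable that is independent of $A'$ and whose support contains an interval.
\item[(ii)] The numbers $\rho > 0$ for which there exists an accessible $g$ such that $\rho^{-n} g^n$ converges strongly to a nonzero operator generate a dense subgroup of $(0, \infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x \in \K \setminus \{0\}$. By \eqref{E:transitive}, the closed subspace generated by $\cS(x)$ in case (a), and the closed ideal generated by $\cS(x)$ in case (b), is invariant. It is therefore equal to $\B$.

(i) If $Ax = 0$ almost surely, then $\cS(x) = \{x\}$, and the previous paragraph shows that $Ay = 0$ almost surely for every $y$. This is excluded by (A1). Hence the support of $A'x$ contains a point $y \ne 0$. Then $zy \in \cS(x)$ for every $z > 0$ in the support of $Z$, and all ratios of such numbers $z$ are periods of $x$.

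(ii) Let $\rho^{-n} g^n \to g_\infty \ne 0$ strongly. In case (b), the operators $g$ and $g_\infty$ are positive. In both cases, $g_\infty$ cannot vanish on all of $\cS(x)$, since it would then vanish on $\B$. Choose $y \in \cS(x)$ with $g_\infty y \ne 0$. By \eqref{E:transitive}, the points $y_k = g^k y$ and $y_k' = g^{k+1} y$ belong to $\cS(x)$. They show that $\rho$ is a period of $x$.
\end{proof}

\end{document}
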